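\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\T{\mathcal{T}}
\def\bs{\mathbf{s}}
\def\ft{\mathfrak{t}}
\def\HF{\widehat{HF}}
\def\CF{\widehat{CF}}
\def\Spinc{\mathrm{Spin}^c}
\def\hgt{\operatorname{ht}}
\def\half{\tfrac12}

\title{The tau-invariants of cable knots in arbitrary three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a rationally null-homologous knot in a closed oriented three-manifold $Y$. To each non-zero class $\alpha\in\HF(Y,\mathfrak s)$ we attach a sequence of numbers and a sign, and we express the invariant $\tau_\alpha$ of every cable of $K$ in terms of them. For $Y=S^3$ this is Hom's formula. We also show that every finite sequence of integers occurs, with either sign, for a knot in a homology sphere.
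\end{abstract}

\maketitle

\section{Introduction}

For knots in $S^3$, the effect of cabling on the Ozsv\'ath--Szab\'o invariant $\tau$ is governed by a single sign. Hom \cite{Hom} proved that $\tau(K_{p,q})$ equals
\[
p\tau(K)+\tfrac{(p-1)(q-1)}{2}\qquad\text{or}\qquad p\tau(K)+\tfrac{(p-1)(q+1)}{2},
\]
and that her invariant $\varepsilon(K)\in\{-1,0,1\}$, together with the sign of $q$, decides which. In this paper we remove the hypothesis that the knot lies in $S^3$. The dichotomy then fails, and we find the formula that replaces it.

Let $K$ be an oriented, rationally null-homologous knot in a closed, connected, oriented three-manifold $Y$. Each non-zero class $\alpha\in\HF(Y,\mathfrak s)$ has an invariant $\tau_\alpha(K)\in\Q$, the level at which $\alpha$ enters the Alexander filtration \cite{Hed1,HR}. If $Y$ is a homology sphere, the minimum of $\tau_\alpha(K)$ over the tower classes $\alpha$ is the homology concordance invariant $\tau(K)$ of Hom, Levine and Lidman \cite{HLL}.

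Let $\mu$ be the meridian of $K$, and let $\lambda$ be a framing with rational self-linking number $\theta$. For coprime integers $p>0$ and $r$, we denote the cable in the class $p\lambda+r\mu$ by $K_{p,q}$, where $q=r+p\theta$. The number $q$ does not depend on the framing. For null-homologous knots it is the usual cabling parameter.

The two maps in the large surgery formula define linear relations on $\HF(Y)$. In Section~\ref{sec:def} we follow $\alpha$ through these relations and record its successive filtration levels. The result is the \emph{$\tau$-sequence}
\[
(\tau_0,\tau_1,\dots,\tau_n;\varepsilon),\qquad \tau_0=\tau_\alpha(K).
\]
Either $n$ is finite and $\varepsilon=\pm1$, or $n=\infty$ and $\varepsilon=0$.

\begin{Theorem}\label{thm:main}
Let $K\subset Y$ be rationally null-homologous, and let $0\ne\alpha\in\HF(Y,\mathfrak s)$ have $\tau$-sequence $(\tau_0,\dots,\tau_n;\varepsilon)$. Given a cable $K_{p,q}$, let $\pi_i$ be the nearest-point retraction of $[-\infty,\infty]$ onto the interval
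\[
J_i=[\,p\tau_i-iq,\ \ p\tau_i-iq+p-1\,].
\]
\begin{enumerate}
\item If $n<p-1$, then
\[
\tau_\alpha(K_{p,q})=\tfrac{(p-1)(q-1)}{2}+\pi_0\circ\pi_1\circ\dots\circ\pi_n(-\varepsilon\cdot\infty).
\]
\item If $n\ge p-1$, then $\pi_0\circ\dots\circ\pi_{p-1}$ is constant, and $\tau_\alpha(K_{p,q})$ is $\frac{(p-1)(q-1)}{2}$ plus its value.
\end{enumerate}
If $Y$ is a homology sphere, the same formulas give $\tau(K_{p,q})$ in terms of the $\tau$-sequence of the set of tower classes.
\end{Theorem}

The endpoints of $J_0$ give the two values displayed at the start of the paper. In $S^3$ the only possible sequences are $(\tau(K);\pm1)$ and $(0,0,\dots;0)$, and Theorem~\ref{thm:main} is Hom's theorem. Already in homology spheres, there is no restriction on the finite sequences.

\begin{Theorem}\label{thm:real}
Let $\tau_0,\dots,\tau_n$ be any integers and let $\varepsilon=\pm1$. There is a knot in an integer homology sphere whose set of tower classes has $\tau$-sequence $(\tau_0,\dots,\tau_n;\varepsilon)$.
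\end{Theorem}

In $S^3$, the values of $\tau$ on two cables determine its values on all cables \cite{Hom}. The next corollary shows that in homology spheres no finite set of cables does so.

\begin{Corollary}\label{cor:ex}
\begin{enumerate}
\item For all coprime $p>0$ and $q$, and every integer $0\le c\le p-1$, some knot in a homology sphere has $\tau(K)=0$ and $\tau(K_{p,q})=\frac{(p-1)(q-1)}2+c$.
\item Let $m\ge2$, and let $K$ be the singular fiber of order $6m-1$ in the Brieskorn sphere $\Sigma(2,3,6m-1)$. Then
\[
\tau(K_{p,q})=\tau(T_{p,q})+\begin{cases}\max\{0,\ p-(m-1)q\}&\text{if }q>0,\\ 0&\text{if }q<0.\end{cases}
\]
In particular, $\tau$ distinguishes the cables of $K$ from those of the unknot only when $p\ge m$.
\end{enumerate}
\end{Corollary}

Theorem~\ref{thm:main} also controls braided satellites, including iterated cables.

\begin{Corollary}\label{cor:braid}
Let $K\subset Y$ be null-homologous, and let the pattern $P$ be a knot that is the closure of a $p$-strand braid with exponent sum $e$. Then
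\[
p\tau_\alpha(K)+\tfrac{e-(p-1)}2\ \le\ \tau_\alpha(P(K))\ \le\ p\tau_\alpha(K)+\tfrac{e+(p-1)}2 .
\]
The first inequality is an equality if $\alpha$ has $\tau$-sequence $(\tau_0;1)$. The second is an equality if $\alpha$ has $\tau$-sequence $(\tau_0;-1)$.
\end{Corollary}

Hom's theorem completed work of Hedden \cite{Hed2}, Van Cott \cite{VC} and Petkova \cite{Pet}. In $S^3$ it has since been extended to $1$-bridge braids by Chen and Hanselman \cite{CH}, to L-space patterns under various hypotheses by Chen, Zemke and Zhou \cite{CZZ}, and to all braids by Eldridge \cite{Eld}. For general $Y$, the closest result that we know is due to Hedden \cite[Section 2]{Hed2}. He shows that if $K$ is null-homologous and $|j|$ is large, then $\tau_\alpha(K_{p,pj+1})$ takes one of the two extreme values.

Hanselman and Watson \cite{HW} described cabling as sliding the pegs of an immersed curve along lines of slope $q/p$, and used this to reprove Hom's formula. Their picture lies behind Section~\ref{sec:cable}. Their theorem identifies an invariant up to equivalence, whereas we must follow a specified Floer class, so we work with explicit morphisms. Our chains of relations are truncations of the mapping cones in \cite{OSrat,HL}, and their lexicographic ordering is modeled on the method of Gelfand and Ponomarev \cite{GP}. We do not determine the whole $\tau$-sequence of $K_{p,q}$, so Hom's formula for $\varepsilon(K_{p,q})$ is not generalized here.

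\medskip
\noindent\textbf{Organization.} Section~\ref{sec:back} collects the results that we quote and sets up a planar notation for type $D$ structures. Section~\ref{sec:def} defines the $\tau$-sequence, and Section~\ref{sec:rel} translates the definition into bordered terms. Theorem~\ref{thm:main} is proved in Section~\ref{sec:cable}, Theorem~\ref{thm:real} in Section~\ref{sec:real}, and the corollaries in Section~\ref{sec:cor}. All Floer groups have coefficients in $\F=\Z/2\Z$.

\section{Background on knot Floer homology and bordered Floer homology}\label{sec:back}

\subsection{The knot filtration and large surgeries}
Let $M$ be the exterior of $K$. Fix a rational Seifert surface $S$, and use the induced homology class for the cables of $K$. Let $\ell\colon H_1(M)\to\Q$ be the linking number with $K$ defined by $S$, so that $\ell(\mu)=1$ and $\ell(\lambda)=\theta$.

We write $H=\HF(Y)$, with the basepoint $w$ on $\partial M$. This group is natural \cite{JTZ}. Moving $w$ around a torsion loop acts trivially on it \cite{Zem}, so $K$ and its cables filter the same group.

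The Alexander grading $A$ is normalized so that $\widehat{HFK}(Y,K)$ is symmetric \cite{HL,HR}. We denote its top and bottom gradings by $G$ and $-G$. On each $\Spinc$ summand, $A$ is constant modulo $1$. Let $H_{[s]}$ be the sum of the summands on which $A\equiv s$. Let $F_s\subset H_{[s]}$ be the image of the homology of the subcomplex $A\le s$. Then $\tau_\alpha(K)=\min\{s:\alpha\in F_s\}$.

For large $N\in\theta+\Z$, let $Y_N$ be the surgery along the framing with self-linking number $N$. Let $W_N$ be the two-handle cobordism from $Y_N$ to $Y$. For $\ft\in\Spinc(W_N)$ put $A(\ft)=\half(\langle c_1(\ft),[\widehat S]\rangle+N)$, where $[\widehat S]$ is the rational class obtained by capping off $S$, with square $-N$. In a doubly pointed Heegaard triple for $W_N$, a triangle $\psi$ that represents $\ft$ and ends at a generator $\mathbf y$ satisfies
\begin{equation}\label{eq:label}
A(\ft)=A(\mathbf y)+n_z(\psi)-n_w(\psi).
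\end{equation}
Let $\Phi_s\colon\HF(Y_N)\to H$ be the sum of the cobordism maps over all $\ft$ with $A(\ft)=s$.

We use the large surgery theorem in the following form; see \cite[Section 4]{OSknots}, \cite[Theorem 4.1]{OSrat} and \cite{HL}. Fix $s$ and let $N\gg0$. Consider the $\Spinc$ structures on $Y_N$ that extend to some $\ft$ with $A(\ft)=s$. Their total Floer complex is the subquotient $A_s=C\{\max(i,j-s)=0\}$ of $CFK^\infty$. On it, $\Phi_s$ and $\Phi_{s+N}$ are induced by the maps
\[
v_s\colon A_s\to C\{i=0\},\qquad h_s\colon A_s\to C\{j=s\},
\]
whose targets compute $H_{[s]}$ and $H_{[s+\theta]}$. Both $\Phi_s$ and $\Phi_{s+N}$ vanish in the other $\Spinc$ structures. Since $\widehat{HFK}$ vanishes outside $[-G,G]$,
\begin{equation}\label{eq:qi}
v_s\text{ is a quasi-isomorphism if }s>G-1,\qquad h_s\text{ is a quasi-isomorphism if }s<1-G.
\end{equation}

\subsection{Type $D$ structures in the plane}\label{sub:plane}
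We use the torus algebra of \cite[Section 11.1]{LOT}, with chords $\rho_1,\rho_2,\rho_3,\rho_{12},\rho_{23},\rho_{123}$. Identify the universal cover of $\partial M$ with $\R^2$, so that $\mu$ acts by $(0,1)$ and $\lambda$ by $(1,\theta)$. We call the second coordinate the \emph{height}.

The puncture and the two parametrizing arcs lift to the \emph{pegs} and \emph{edges} of a \emph{grid}. We put the pegs on the lines $x=i$ for $i\in\Z$, called \emph{columns}, and we allow every vertical translate of the grid. Edges parallel to $\mu$ are \emph{vertical}, and the others are \emph{horizontal}. The height $\hgt(e)$ of an edge is that of its midpoint. The vertical edge of height $s$ in a column is also called its \emph{gap} $s$.

Number the edges above, to the left of, below, and to the right of a peg by $1,2,3,4$. We regard $\rho_i$ as the turn from edge $i$ to edge $i+1$, and the longer chords as concatenations of turns. A type $D$ structure is \emph{lifted} if its generators are placed on edges of a grid, finitely many on each, in such a way that:
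\begin{itemize}
\item an arrow labeled by an idempotent stays on one edge;
\item an arrow labeled $\rho_I$ makes the turn $\rho_I$.
\end{itemize}
Lifted morphisms and homotopies are defined in the same way.

A \emph{monotone path} is an edge path that moves only up and to the right. Such a path $c$ gives a lifted structure $T(c)$ with one generator for each edge of $c$. At each interior peg of $c$ there is one arrow, given by the turn between the two edges that meet there:
\[
\begin{array}{c|cccc}
\text{the path goes}&\text{up, up}&\text{up, right}&\text{right, up}&\text{right, right}\\ \hline
\text{label}&\rho_{12}&\rho_3&\rho_1&\rho_{23}\\
\text{direction along }c&\text{backward}&\text{forward}&\text{backward}&\text{forward}
\end{array}
\]
We write $L_i$ for the path that runs up the whole of column $i$.

Now consider a genus one bordered diagram with curve $\beta$. Its $\alpha$-arcs lift to a grid. We draw $w$ in the upper right corner of each square, and we label the upper left, lower left and lower right corners $1,2,3$. Name each square by its upper right peg. When a lift $\tilde\beta$ crosses the common side of two squares, place that generator on the edge joining their names. The top, left, bottom and right sides of a square then correspond to the edges $1,2,3,4$ at its peg, and $\widehat{CFD}$ lifts along $\tilde\beta$ to a lifted structure.

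Its arrows are counted by the Riemann mapping theorem. Idempotent arrows count immersed bigons. For $I\ne123$, the $\rho_I$-arrows count immersed polygons bounded by an arc of $\tilde\beta$ and by consecutive sides of one square, turning the corners listed in $I$. In particular, a straight curve of direction $\lambda+k\mu$ with $k\ge0$, or of direction $\mu$, gives $T(c)$ for the path $c$ that it traces. The directions $\lambda$, $\lambda+\mu$ and $\mu$ give the three solid tori of the surgery triangle in \cite[Section 11.2]{LOT}. This fixes our sign conventions.

\subsection{Pairing}
Let $X=\widehat{CFA}(M)$, computed from an admissible diagram, so that $X$ is bounded. Gluing on a genus one diagram gives a closed Heegaard surface $\Sigma$. We use the following pairing theorems.
\begin{itemize}
\item The Floer complex of the glued diagram is homotopy equivalent to $X\boxtimes\widehat{CFD}$. The equivalence is filtered if the genus one diagram carries a second basepoint $z$ \cite[Theorem 1.3 and Section 11.4]{LOT}.
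\item Under this equivalence, the triangle map that replaces $\beta$ by another curve is $\mathbb I\boxtimes f$, where $f$ counts polygons in the genus one triple diagram \cite[Section 5]{LOT2}. This applies both to isotopies and to two-handle cobordisms.
\end{itemize}

Let $x,x'$ be generators of $X$. Let $b,b'$ be points on the $\alpha$-arcs that $x,x'$ leave unoccupied, and choose lifts $\tilde b,\tilde b'$ in one grid, placed on edges as above. Travel from $x'\cup b'$ to $x\cup b$ along $\alpha$-curves. Return along the $\beta$-curves of $M$ and along the projection of any planar path from $\tilde b$ to $\tilde b'$. This gives a $1$-cycle $\zeta$ in $\Sigma\subset M$.

The number $\ell(\zeta)$ is independent of the chosen paths and is additive under concatenation. Translating $\tilde b'$ changes it by the change in height. Hence there is a function $a$ on the generators of $X$, unique up to a constant, such that
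\begin{equation}\label{eq:height}
\ell(\zeta)=\bigl(a(x)-\hgt(\tilde b)\bigr)-\bigl(a(x')-\hgt(\tilde b')\bigr).
\end{equation}
Boundaries of domains are null-homologous. So an operation of $X$ changes $a$ by the total change in height along its turns; this is the homological part of the grading in \cite{LOT}. For a lifted structure $D$, we therefore have a direct summand
\[
C(D)=\operatorname{span}\{x\otimes b: a(x)=\hgt(b)\}\subset X\boxtimes D .
\]
The construction $C$ respects lifted morphisms, homotopies and mapping cones. We abbreviate $C(T(c))$ to $C(c)$.

The \emph{core diagram} has a vertical curve $\beta$, with $z$ on its left in the square. We choose the signs in the parametrization so that it represents $K$ with its given orientation. In this diagram, the Alexander grading of $x\otimes b$ is $a(x)$ plus a constant, and we normalize $a$ to make the constant zero. If $s$ is a gap of column $i$, then $C(L_i)$ computes $H_{[s]}$, and the edges of height at most $s$ span the subcomplex $A\le s$.

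\section{Definition and properties of the $\tau$-sequence}\label{sec:def}

For $s\in\Q$ and $N\gg0$, define a linear relation
\[
R_s=\{(\Phi_s\xi,\ \Phi_{s+N}\xi):\xi\in\HF(Y_N)\}\ \subset\ H_{[s]}\oplus H_{[s+\theta]}.
\]
Proposition~\ref{prop:rel} will show that it does not depend on $N$. The subcomplex $C\{i=0,j\le s-1\}\subset A_s$ is killed by $h_s$, and $v_s$ factors through $C\{i=0,j\le s\}$. Hence
\begin{equation}\label{eq:sandwich}
F_{s-1}\oplus0\ \subset\ R_s\ \subset\ F_s\oplus H_{[s+\theta]}.
\end{equation}

For a subset $E$ of one of the spaces $H_{[s]}$, put
\[
\tau(E)=\inf\{s:E\cap F_s\neq\emptyset\},\qquad R_s(E)=\{\alpha':(\alpha,\alpha')\in R_s\text{ for some }\alpha\in E\}.
\]
Thus $\tau(E)=-\infty$ if $0\in E$, and $\tau(E)=+\infty$ if $E$ is empty. Otherwise $\tau(E)$ is finite.

\begin{definition}
Let $E_0\subset\HF(Y,\mathfrak s)$ be a non-empty set of non-zero classes. As long as $\tau_i=\tau(E_i)$ is finite, put $E_{i+1}=R_{\tau_i}(E_i)$. If $\tau_{n+1}$ is the first infinite term, define $\varepsilon=\pm1$ by $\tau_{n+1}=-\varepsilon\cdot\infty$. If there is no infinite term, put $n=\infty$ and $\varepsilon=0$. The \emph{$\tau$-sequence} of $E_0$ is $(\tau_0,\dots,\tau_n;\varepsilon)$. The $\tau$-sequence of a class $\alpha$ is that of $\{\alpha\}$.
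\end{definition}

In $S^3$, the relation $R_{\tau(K)}$ relates the generator to nothing, or to $0$, or only to itself. These are Hom's cases $\varepsilon=-1$, $1$ and $0$.

Let $\bs=(s_0,\dots,s_k)$, with $s_i\in s_0+i\theta+\Z$. We also allow $s_k=-\infty$, and put $F_{-\infty}=0$. Let $F(\bs)$ be the subspace of classes $\alpha_0$ for which there are $\alpha_1,\dots,\alpha_k$ with
\[
(\alpha_i,\alpha_{i+1})\in R_{s_i}\quad(0\le i<k),\qquad \alpha_k\in F_{s_k}.
\]

\begin{lemma}\label{lem:lex}
A set $E_0\subset H_{[s_0]}$ meets $F(\bs)$ if and only if $(\tau_0,\dots,\tau_k)\le\bs$ lexicographically. Here the comparison stops at an infinite term, if one is reached.
\end{lemma}

\begin{proof}
We use induction on $k$, allowing $E_0$ to be any subset. The case $k=0$ is the definition of $\tau_0$. For $k>0$, the set $E_0$ meets $F(\bs)$ exactly when $R_{s_0}(E_0)$ meets $F(s_1,\dots,s_k)$. By \eqref{eq:sandwich}, the set $R_{s_0}(E_0)$ contains $0$ if $\tau_0<s_0$, and it is empty if $\tau_0>s_0$. If $\tau_0=s_0$, it is $E_1$, and the inductive hypothesis applies.
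\end{proof}

Now let $Y$ be an integer homology sphere. Grade $HF^-$ so that the generator of $HF^-(S^3)$ has degree $0$. A \emph{tower class} is the image in $H$ of a non-torsion element of $HF^-(Y)$ of degree $d(Y)$. The set $\T$ of tower classes is non-empty and does not contain $0$. The invariant of \cite{HLL} is $\tau(K)=\tau(\T)$; see \cite[Lemma 10.5]{DHST}. We say that $K$ \emph{admits} $\bs$ if $\T$ meets $F(\bs)$.

\begin{proposition}\label{prop:sum}
Let $K_1$ and $K_2$ be knots in homology spheres.
\begin{enumerate}
\item If $K_1$ and $K_2$ admit sequences $\bs$ and $\bs'$ of the same length, then $K_1\#K_2$ admits $\bs+\bs'$.
\item If $K_1$ and $K_2$ are homology concordant, then they admit the same sequences. In particular, the $\tau$-sequence of $\T$ is a homology concordance invariant.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Under the K\"unneth isomorphism, a product of tower classes is a tower class. Also $F_s\otimes F_{s'}\subset F_{s+s'}$, by the additivity of $\tau_\alpha$ \cite[Section 2.2]{HR}. It remains to show that if $(\alpha_i,\alpha_i')\in R_{s_i}(K_i)$ for $i=1,2$, then
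\[
(\alpha_1\otimes\alpha_2,\ \alpha_1'\otimes\alpha_2')\in R_{s_1+s_2}(K_1\#K_2).
\]

Let $\xi_i$ be classes that realize the two given pairs. The sum of $W_{N_1}(K_1)$ and $W_{N_2}(K_2)$ along vertical arcs induces the tensor product of their maps \cite[Section 3]{HR}. After one handle is slid over the other, this cobordism factors as $Z\cup W_{N_1+N_2}(K_1\#K_2)$, and the second factor has $[\widehat S]=[\widehat S_1]+[\widehat S_2]$.

Consider the $\Spinc$ structures with values $(s_1,s_2)$ and $(s_1+N_1,s_2+N_2)$. On the second factor they have values $s_1+s_2$ and $s_1+s_2+N_1+N_2$. They differ by the Poincar\'e dual of $\pm[\widehat S]$, so they agree on $Z$. By the composition law, the image of $\xi_1\otimes\xi_2$ under the map for $Z$ realizes the required pair.

(2) Let $Z$ be a homology cobordism containing an annulus from $K_1$ to $K_2$. The induced map preserves tower classes. It also preserves each $F_s$, by the relative adjunction inequality \cite[Theorem 1]{HR}. Surgery along the annulus gives a cobordism $Z_N$ with
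\[
W_N(K_1)\cup Z\cong Z_N\cup W_N(K_2).
\]
The $\Spinc$ structures with values $s$ and $s+N$ agree on $Z_N$. By the composition law, the map for $Z$ carries $R_s(K_1)$ into $R_s(K_2)$. The same argument applies to the reversed concordance. The last assertion follows from Lemma~\ref{lem:lex}.
\end{proof}

\section{The relations $R_s$ in bordered terms}\label{sec:rel}

Let $c$ be a monotone path with no initial endpoint, and suppose that $c$ contains a vertical edge of column $i$. The \emph{standard map} $T(c)\to T(L_i)$ is defined as follows.
\begin{itemize}
\item It is the identity on the vertical edges of $c$ in column $i$.
\item If $c$ enters column $i$ along a horizontal edge $e$, then $e$ is sent to $\rho_2$ times the vertical edge just below the right endpoint of $e$.
\item It vanishes on all other edges.
\end{itemize}

\begin{lemma}\label{lem:unique}
The standard map is a lifted morphism. Every lifted morphism $T(c)\to T(L_i)$ is either null-homotopic or homotopic to the standard map.
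\end{lemma}

\begin{proof}
A lifted map can have only the following components. Each vertical edge of $c$ in column $i$, of height $j$ say, has an identity component $1_j$ and a $\rho_{12}$-component $r_j$. If $e$ exists, it has a $\rho_2$-component $1_e$.

In the morphism complex, $dr_j=0$ and $d1_j=r_j+r_{j+1}$, where the last term is omitted at the top edge. Also $d1_e=r_{j_0}$, where $j_0$ is the height of the bottom edge. This is the cellular cochain complex of an interval, a ray or a line. Its homology is $\F$, generated by the sum of all the vertices. That sum is the standard map.
\end{proof}

Let $\kappa_s$ be the path that runs up column $0$ to the peg of height $s+\half$, crosses to column $1$ along a horizontal edge, and then runs up column $1$.

\begin{proposition}\label{prop:rel}
For $N\gg0$, the complex $C(\kappa_s)$ is homotopy equivalent to $A_s$, and the standard maps to $C(L_0)$ and $C(L_1)$ induce $\Phi_s$ and $\Phi_{s+N}$.
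\end{proposition}

\begin{proof}
Add to the core diagram a straight curve $\gamma$ of direction $\lambda+(N-\theta)\mu$. Place $\beta$ close to the right side of the square, and join $z$ to $w$ by a very short arc $\delta$ that misses $\gamma$. After gluing, we have a Heegaard triple for $W_N$.

Let $\gamma_s$ be the lift of $\gamma$ that crosses column $0$ in the gap $s$. It crosses column $1$ in the gap $s+N$. A generator of $\CF(Y_N)$ has exactly one lift of the correct height for each column, so
\[
\CF(Y_N)\simeq\bigoplus_{s\bmod N}C(\gamma_s),
\]
where horizontal translation identifies $C(\gamma_s)$ with $C(\gamma_{s+N})$. The genus one triangle map lifts to morphisms $f_s\colon T(\gamma_s)\to T(L_0)$, and the total cobordism map is $\sum_s\mathbb I\boxtimes f_s$.

We next match $s$ with the label \eqref{eq:label}. Let $\psi$ be any triangle from $x\otimes b$ to $x'\otimes b'$. Lift $b'$ to the edge of $L_0$ of height $a(x')$. Follow $\partial\psi$ along $\tilde\beta$ until it meets some lift $\gamma_s$, and then along $\gamma_s$ to a lift $\tilde b$ of $b$. Since $\partial\psi$ is null-homologous, \eqref{eq:height} gives $\hgt(\tilde b)=a(x)$. Thus $x\otimes b$ lies in $C(\gamma_s)$.

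The difference $n_z(\psi)-n_w(\psi)$ is the signed number of lifts of $\delta$ crossed along the way, which is $s-a(x')$. So the $\Spinc$ structure of $\psi$ has $A(\ft)=s$. It follows that $C(\gamma_s)$ is the summand in the large surgery theorem, and that $\mathbb I\boxtimes f_s$ induces $\Phi_s$.

The morphisms $f_s$ are translates of one another and do not depend on $M$. They are not null-homotopic, because $\Phi_0\ne0$ for the unknot. By Lemma~\ref{lem:unique}, they are homotopic to the standard maps. After translating by one column, we see that $\Phi_{s+N}$ is induced by the standard map $T(\gamma_s)\to T(L_1)$.

Finally, $X$ is bounded and $a$ takes finitely many values. So only edges in a bounded range of heights affect these complexes and maps. For $N\gg0$, the path traced by $\gamma_s$ agrees with $\kappa_s$ in that range.
\end{proof}

Now let $\bs=(s_0,\dots,s_k)$ have finite entries, with $s_{i+1}\in s_i+\theta+\Z_{\ge0}$. Let $c(\bs)$ be the monotone path that runs up column $0$ to height $s_0+\half$, crosses to column $1$, runs up to height $s_1+\half$, and continues in this way until it ends at the peg $(k,s_k+\half)$. For $k\ge1$, let $c'$ be the path $c(s_1,\dots,s_k)$, translated so that it starts on column $1$.

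\begin{lemma}\label{lem:pullback}
For $k\ge1$, the complex $C(c(\bs))$ is the homotopy pullback of the standard maps
\[
C(\kappa_{s_0})\longrightarrow C(L_1)\longleftarrow C(c'),
\]
compatibly with the standard maps to $C(L_0)$. For all $k\ge0$, the image of $H_*(C(c(\bs)))$ in $H$ is $F(\bs)$.
\end{lemma}

\begin{proof}
Put $m=s_0+\theta$, and let $e$ be the horizontal edge of $\kappa_{s_0}$. In column $1$, denote the vertical edges of height $j$ as follows:
\[
u_j\ \text{in }\kappa_{s_0}\ \ (j>m),\qquad u_j'\ \text{in }c'\ \ (j\le s_1),\qquad u''_j\ \text{in }c(\bs)\ \ (m<j\le s_1).
\]
Define $\iota\colon T(c(\bs))\to T(\kappa_{s_0})\oplus T(c')$ by
\[
\iota(u''_j)=u_j+u'_j,\qquad \iota(e)=e+\rho_2u'_m,
\]
and by the identity on all other edges.

We check that $\iota$ is a morphism. Only the two ends of $e$ need attention. At its left end, we have $\rho_3\iota(e)=\rho_3e$, since $\rho_3\rho_2=0$. At its right end there are two cases.
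\begin{itemize}
\item If $s_1>m$, the arrows that leave $u_{m+1}+u'_{m+1}$ at this peg add up to $\rho_1e+\rho_{12}u'_m=\rho_1\iota(e)$. The differential of $\iota(e)$ is zero, since $\rho_2\rho_{12}=0$.
\item If $s_1=m$, the differential of $\iota(e)$ is $\rho_2\rho_3e'=\rho_{23}e'$, where $e'$ is the next horizontal edge. It is zero if there is no such edge.
\end{itemize}

The sum of the two standard maps to $T(L_1)$ vanishes on the image of $\iota$. The resulting sequence
\[
0\to T(c(\bs))\xrightarrow{\ \iota\ }T(\kappa_{s_0})\oplus T(c')\to T(L_1)\to0
\]
is exact on each edge modulo the ideal generated by the chords. That ideal is nilpotent, so the sequence is split exact as a sequence of modules over the algebra. Hence $T(c(\bs))$ is homotopy equivalent to the cone of the second map. The composite $T(c(\bs))\to T(\kappa_{s_0})\to T(L_0)$ is the standard map. Applying $C$ proves the first assertion.

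By the associated long exact sequence and Proposition~\ref{prop:rel}, a class $\alpha$ comes from $C(c(\bs))$ if and only if $(\alpha,\alpha')\in R_{s_0}$ for some class $\alpha'$ that comes from $C(c')$. For $k=0$ the image is $F_{s_0}$. The second assertion follows by induction.
\end{proof}

\section{Computation of $\tau_\alpha$ for $(p,q)$-cables}\label{sec:cable}

The relations $R_s$ and the number $q$ are independent of the framing. We may therefore choose $\lambda$ so that $r=q-p\theta$ is positive.

\subsection{A diagram for the pattern}
Start with a vertical curve in the middle of the square. Put $z$ very close to $w$, joined to it by a short arc $\delta$. Push $z$ once around a straight loop in the class $p\lambda+r\mu$, dragging the curve along, and call the new curve $\beta$. In the complement of $\beta$, the basepoints are joined by an arc that follows this loop. So the diagram represents the cable.

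In the plane, let $\tilde\beta$ be the lift that begins as the line $x=-\half$. It consists of this line together with disjoint thin \emph{fingers} of slope $q/p$. There is one finger for each peg in columns $0,\dots,p-1$. Its tip encloses the lift of $z$ next to that peg and crosses the corresponding lift of $\delta$. No finger runs into another peg, because $p$ and $r$ are coprime.

Let $D$ be the type $D$ structure lifted along $\tilde\beta$. The sum of the complexes $C(D)$ over all grids is the filtered complex of $K_{p,q}$. If we forget $z$, retracting the fingers gives a lifted homotopy equivalence
\[
\phi\colon D\to T(L_0).
\]
By the pairing theorem for triangles, $\phi$ induces the natural identification with $H$.

\begin{lemma}\label{lem:grading}
There is a constant $c_0$, the same for all grids, with the following property. Let $x\otimes\tilde b$ be a generator of $C(D)$, and suppose that the first tip after $\tilde b$, going up $\tilde\beta$, is at the peg $(k,t+\half)$. Then the Alexander grading of this generator for the cable is
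\[
pt-kq+c_0 .
\]
\end{lemma}

\begin{proof}
The difference between the Alexander gradings of two generators is the linking number of the cable with a cycle $\zeta$ that connects them, as in \eqref{eq:height}. On $H_1(\Sigma\setminus\{w,z\})$, this linking number is $p\ell$ plus or minus the intersection number with $\delta$. So for any lift $\tilde b$ in a fixed grid,
\[
A(x\otimes b)=\pm p\bigl(a(x)-\hgt(\tilde b)\bigr)+\nu(\tilde b)+\text{constant},
\]
where $\nu$ counts the tips passed along $\tilde\beta$. The function $\nu$ increases upward. Indeed, as in the core diagram, a polygon that covers $z$ once lies to the left of $\tilde\beta$ and gives an arrow pointing down $\tilde\beta$. Translating $\tilde b$ by $\mu$ raises $\hgt$ by $1$ and $\nu$ by $p$, so the sign in the formula is $+$.

The finger ending at $(k,t+\half)$ lies on a line that meets column $0$ at height $t+\half-kq/p$. Hence $pt-kq$ increases by $1$ from each tip to the next. It increases by $p\eta$ when the grid is raised by $\eta$. Taking $\eta=a(x)-\hgt(\tilde b)$ gives the claim.
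\end{proof}

\subsection{The filtration levels}
Fix a peg $P=(k,t+\half)$ with $0\le k\le p-1$. Let $D_P\subset D$ be spanned by the generators that come before the tip at $P$. By Lemma~\ref{lem:grading}, $C(D_P)$ is the subcomplex of level $pt-kq+c_0$ in the summand belonging to this grid. Every level arises from exactly one such peg.

Let $y_i$ be the height at which the line of slope $q/p$ through $P$ meets column $i$. For $i<k$, let $s_i$ be the gap that contains this point, so that $|s_i-y_i|<\half$. Put $s_k=t$ and $\bs(P)=(s_0,\dots,s_k)$.

\begin{lemma}\label{lem:ray}
There is a lifted homotopy equivalence $T(c(\bs(P)))\to D_P$ whose composite with $\phi$ is homotopic to the standard map.
\end{lemma}

\begin{proof}
Let $\beta_P$ be the part of $\tilde\beta$ before the tip at $P$, extended along $\delta$ so that it ends at $w$. This is an embedded ray in the punctured plane. Retract the earlier fingers, keeping the end of the ray fixed. The result is a ray that runs up the line $x=-\half$ and then straight to $P$. Since $r>0$, the straightened ray crosses each $\alpha$-edge at most once, and it traces the monotone path $c=c(\bs(P))$.

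Cancel all idempotent arrows of $D_P$ to obtain a reduced lifted structure $D'$. We identify $D'$ by using the isotopy invariance of the Floer homology of embedded arcs in a surface, defined by counting immersed bigons \cite{dSRS}.

The generators of $D_P$ on a given edge, with their idempotent arrows, form the Floer complex of $\beta_P$ with the corresponding $\alpha$-edge. Its homology has rank $1$ if the straightened ray crosses that $\alpha$-edge, and rank $0$ otherwise. So $D'$ has one generator on each edge of $c$, and no others. Since $D'$ is lifted, its only possible arrows are those of $T(c)$.

To see that all these arrows occur, take an interior peg of $c$. Let $i<j$ be the numbers of the two edges of $c$ at this peg. Since $c$ is monotone, $(i,j)\neq(1,4)$. For any lifted structure, the generators on the edges $i,\dots,j$ at this peg form a chain complex, whose differential consists of the idempotent arrows and the turns at this peg. Its homology is invariant under lifted homotopy equivalence.

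For $D_P$, the description of the arrows in Section~\ref{sub:plane} identifies this complex with the Floer complex of $\beta_P$ and one arc. That arc follows the sides $i,\dots,j$ of the square, with the corners between them rounded inward. The straightened ray meets the arc in exactly two points, which bound a bigon inside the square. So the two can be made disjoint, and the homology vanishes. For $D'$, the complex has two generators, so the arrow between them must be present. Hence $D'=T(c)$.

Finally, consider a vertical edge far down column $0$. On this edge $D_P$ and $D$ have the same generators. So the composite $T(c)\to D_P\to T(L_0)$ induces an isomorphism on the homology of the idempotent arrows there. Thus it is not null-homotopic, and Lemma~\ref{lem:unique} applies.
\end{proof}

\begin{lemma}\label{lem:const}
We have $c_0=\frac{(p-1)(q+1)}2$.
\end{lemma}

\begin{proof}
We find the extreme gradings of $\widehat{HFK}(Y,K_{p,q})$ and use symmetry. The level of the peg $P$ is $p(y_0-\half)+c_0$.

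Suppose that $y_i\le\half-G$ for all $0\le i\le p-1$. Then $s_i<1-G$ for $i<k$, so the maps $h_{s_i}$ are quasi-isomorphisms by \eqref{eq:qi}. By Lemmas~\ref{lem:pullback} and~\ref{lem:ray}, $C(D_P)$ has the same homology as the subcomplex of level $t$ for $K$. Here $t\le-G$, and this homology is non-zero exactly when $t=-G$. Therefore the lowest level with non-zero homology occurs when $\max_iy_i=\half-G$. The bottom grading of the cable is thus
\[
-pG-\max\{0,(p-1)q\}+c_0 .
\]

Suppose instead that $y_i\ge G-\half$ for all $0\le i\le p-1$. Then $s_i>G-1$ for $i<k$, so the maps $v_{s_i}$ are quasi-isomorphisms. By the same lemmas, $C(D_P)\to C(D)$ is a quasi-isomorphism if and only if the inclusion of level $t$ for $K$ is one. Here $t\ge G-1$, and this fails exactly when $t=G-1$. The highest level at which it fails is one less than the top grading of the cable. The top grading is thus
\[
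p(G-1)-\min\{0,(p-1)q\}+c_0+1 .
\]
The two gradings add up to zero, so $2c_0=(p-1)q+p-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We compute the minimum of $\tau_\alpha(K_{p,q})$ over $\alpha\in E$, for any non-empty set $E\subset\HF(Y,\mathfrak s)$ of non-zero classes. The cases $E=\{\alpha\}$ and $E=\T$ give the theorem. Let $(\tau_0,\dots,\tau_n;\varepsilon)$ be the $\tau$-sequence of $E$, and use the grid in which $\tau_0$ is a gap of column $0$.

For a peg $P=(k,t+\half)$, put
\[
\sigma=pt-kq+p-1 .
\]
By Lemma~\ref{lem:const}, the level of $P$ is $\frac{(p-1)(q-1)}2+\sigma$. By Lemmas~\ref{lem:ray} and~\ref{lem:pullback}, the image of this level in $H$ is $F(\bs(P))$. By Lemma~\ref{lem:lex}, this image meets $E$ if and only if
\begin{equation}\label{eq:compare}
(\tau_0,\dots,\tau_k)\le(s_0,\dots,s_k)\quad\text{lexicographically.}
\end{equation}

Let $j=\min\{n,p-1\}$. If $n<p-1$, put $z_{j+1}=-\varepsilon\cdot\infty$. Otherwise, let $z_{j+1}$ be either one of $\pm\infty$. Put $z_i=\pi_i(z_{i+1})$ for $i\le j$. We claim that, for $i\le\min\{k,n+1\}$,
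\begin{equation}\label{eq:claim}
(\tau_i,\dots,\tau_k)\le(s_i,\dots,s_k)\iff z_i\le\sigma .
\end{equation}
Write $J_i=[l_i,u_i]$. The number $\sigma-u_i$ is an integer, and it is divisible by $p$ exactly when $i=k$. We prove \eqref{eq:claim} by downward induction on $i$. There are two possible starting points.
\begin{itemize}
\item If $i=n+1\le k$, both sides of \eqref{eq:claim} say that $\varepsilon=1$.
\item If $i=k\le n$, then $z_k\in J_k$ and $\sigma-u_k=p(t-\tau_k)$. So $z_k\le\sigma$ if and only if $\tau_k\le t=s_k$.
\end{itemize}

For the inductive step, let $i<k$ and $i\le n$. Since $\sigma-u_i=p(y_i-\half-\tau_i)$ and $s_i-1<y_i-\half<s_i$, there are three cases.
\begin{itemize}
\item If $\sigma>u_i$, then $\tau_i<s_i$, and both sides of \eqref{eq:claim} hold.
\item If $\sigma<l_i$, then $\tau_i>s_i$, and both sides fail.
\item If $l_i\le\sigma<u_i$, then $\tau_i=s_i$. Moreover, $\pi_i(z_{i+1})\le\sigma$ if and only if $z_{i+1}\le\sigma$. So the claim for $i$ follows from the claim for $i+1$.
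\end{itemize}

Thus \eqref{eq:compare} holds if and only if $z_0\le\sigma$. As $P$ varies, $\sigma$ runs over the coset $p\tau_0+\Z$, which contains $z_0$. The least level that meets $E$ is therefore $\frac{(p-1)(q-1)}2+z_0$.

When $n\ge p-1$, this conclusion holds for both choices of $z_p$. So the monotone function $\pi_0\circ\dots\circ\pi_{p-1}$ takes the same value at $\pm\infty$, and it is constant. \qed

\section{Realizing sequences in homology spheres}\label{sec:real}

In this section all knots lie in homology spheres, and $\theta=0$. We write $-K$ for the concordance inverse of $K$, which lies in $-Y$. The first lemma shows that upper bounds for both $K$ and $-K$ determine their sequences.

\begin{lemma}\label{lem:pin}
Suppose that $K$ admits $(w_0,\dots,w_n,-\infty)$ and that $-K$ admits $(-w_0,\dots,-w_n)$. Then their tower classes have $\tau$-sequences $(w_0,\dots,w_n;1)$ and $(-w_0,\dots,-w_n;-1)$, respectively.
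\end{lemma}

\begin{proof}
The knot $K\#-K$ is homology concordant to the unknot in $S^3$, whose $\tau$-sequence is $(0,0,\dots;0)$. Suppose that $K$ and $-K$ admit sequences $\bs$ and $\bs'$ of the same length. By Proposition~\ref{prop:sum} and Lemma~\ref{lem:lex}, we have $\bs+\bs'\ge(0,\dots,0)$ lexicographically.

If the $\tau$-sequence of $K$ first differs from $(w_i)$ at an index $i\le n$, then $K$ admits $(w_0,\dots,w_{i-1},w_i-1)$. But $-K$ admits $(-w_0,\dots,-w_i)$, which is a contradiction. The same argument applies to $-K$. So the first $n+1$ terms of both sequences are as stated, and the next term for $K$ is $-\infty$.

If the next term for $-K$ were not $+\infty$, then $-K$ would admit $(-w_0,\dots,-w_n,b)$ for some integer $b$. The sum would be $(0,\dots,0,-\infty)$, which is again a contradiction.
\end{proof}

We compute examples with the immersed curves of Hanselman, Rasmussen and Watson \cite{HRW1,HRW2}. Suppose that the curve of $M$ has trivial local system. Let $\Gamma$ be its lift to the plane, centered at height $0$ and in minimal position with the grid. In any parametrization, $X$ has a model with one homogeneous generator for each crossing with an edge, modulo translation. An operation counts polygons that are bounded by an arc of $\Gamma$ and by edges, and that make the prescribed turns at pegs. We may use this model in the complexes $C(c)$ below, since the bound on heights keeps all sums finite.

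Call a crossing of $\Gamma$ with a column \emph{free} if the arc that leaves it to the left reaches the previous column before it returns to this one.

\begin{lemma}\label{lem:read}
The free crossings with one column form a basis of $H$. Let $x$ be a free crossing in the gap $s$. Then $x\in F_s$, and the following hold.
\begin{enumerate}
\item If the arc leaving $x$ to the right next meets a column at a point $x'$ of the next column, then $(x,x')\in R_s$, and $\operatorname{gr}(x')=\operatorname{gr}(x)-2s$.
\item If that arc returns to the same column below $x$, then $(x,0)\in R_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The differential of $C(L_0)$ counts polygons on the left of column $0$. It pairs off the crossings that are not free. This proves the first two assertions.

Now take $x$ in column $0$, and work in $C(\kappa_s)$. Let $e$ be the horizontal edge of $\kappa_s$. In (1), let $s'$ be the gap containing $x'$.

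If $s'\le s$, the arc from $x$ to $x'$ passes under $e$. Then $x$ is a cycle, and it maps to $x$ in $C(L_0)$. It maps to $x'$ in $C(L_1)$, by the polygon with turns $\rho_3,\rho_2,\rho_{12},\dots,\rho_{12}$.

If $s'>s$, the arc crosses $e$ at a point $y$. The turn $\rho_3$ gives $\partial x=y$, and the turns $\rho_{12},\dots,\rho_{12},\rho_1$ give $\partial x'=y$. The cycle $x+x'$ maps to $x$ in $C(L_0)$ and to $x'$ in $C(L_1)$.

In both cases the cycle is homogeneous. The degrees of $\Phi_s$ and $\Phi_{s+N}$ differ by $\frac{(2s+N)^2-(2s-N)^2}{4N}=2s$, which gives the grading formula.

In (2), no polygon starts at $x$. So $x$ is a cycle, and it maps to $0$ in $C(L_1)$.
\end{proof}

For $m\ge1$ and odd $g\ge1$, let $K^{g,m}$ be the core of $-1/m$ surgery on the negative torus knot $T_{2,-(2g+1)}$. It is the singular fiber of order $(4g+2)m-1$ in $Y=\Sigma(2,2g+1,(4g+2)m-1)$.

\begin{proposition}\label{prop:blocks}
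There is a sequence of integers $\mathbf w=(w_0,\dots,w_{gm-1})$, with $w_0=\dots=w_{m-2}=0$ and $w_{m-1}=1$, such that $K^{g,m}$ admits $(\mathbf w,-\infty)$ and $-K^{g,m}$ admits $-\mathbf w$.
\end{proposition}

\begin{proof}
\emph{The curve.} The curve of $T_{2,-(2g+1)}$ weaves upward through the $2g$ pegs of heights $\pm\half,\dots,\pm(g-\half)$ in one column. It passes them on alternate sides, with the highest passed on its left. It then runs straight to the lowest peg of the next column \cite[Section 4]{HRW2}.

The coordinates for $K^{g,m}$ are obtained by the shear $(x,y)\mapsto(x+my,y)$. The $2g$ pegs now lie on a line of slope $1/m$, at intervals of $m$ columns. The curve passes alternately below and above them. It passes above the highest peg, turns down, and returns to the left across $(2g-1)m-1$ strips.

So the weaving part contributes $(2g-1)m$ free crossings, each joined to the next as in Lemma~\ref{lem:read}(1). The last of them is as in Lemma~\ref{lem:read}(2). The returning part contributes $(2g-1)m-1$ free crossings, also joined in a chain. The parity of the grading is constant along each chain, and $\chi(H)=1$. Hence the weaving crossings are even and the others are odd.

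Since $g$ is odd, the curve passes below the peg of height $-\half$ and above the peg of height $\half$. The gaps of the weaving crossings are therefore negative at first, then zero exactly $m-1$ times, and then positive, starting with $1$. Let $x_1,\dots,x_m$ be the $m-1$ crossings in gap $0$, followed by the next crossing. By the grading formula, they span the highest even degree of $H$.

Let $\mathbf w$ list the gaps from $x_1$ to the end of the weave. It has $gm$ entries and begins as stated. By Lemma~\ref{lem:read}, we have $x_1\in F(\mathbf w,-\infty)$.

\emph{Tower classes in $Y$.} Both $Y$ and the large surgery $Y_N$ are negative surgeries on $T_{2,-(2g+1)}$ with slope greater than $-(4g+2)$. So they bound negative definite star-shaped plumbings. By the dual form of \cite[Theorem 1.2]{OSplumb}, their groups $HF^-$ are generated over $\F[U]$ by homogeneous non-torsion elements. In each $\Spinc$ structure, $HF^-$ therefore lies in degrees $d-2j$ with $j\ge0$, where $d$ is the correction term. It follows that every class of $\HF$ in a degree congruent to $d$ modulo $2$ lifts to $HF^-$.

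In particular, the highest even degree of $H$ is $d(Y)$. In this degree $HF^-(Y)\to H$ is an isomorphism. The tower classes are the classes on which a certain non-zero linear functional $\varphi$ takes the value $1$.

For $j<m$, choose a homogeneous class $\xi$ with $\Phi_0\xi=x_j$ and $\Phi_N\xi=x_{j+1}$. The cobordism $W_N$ is negative definite, so both maps are isomorphisms on $HF^\infty$. Hence the degree of $\xi$ is congruent to the correction term modulo $2$, and $\xi$ lifts to $HF^-(Y_N)$. The two images of a lift are either both torsion or both non-torsion. So $\varphi(x_j)=\varphi(x_{j+1})$. Since the $x_j$ span this degree, $\varphi(x_1)=1$. Thus $K^{g,m}$ admits $(\mathbf w,-\infty)$.

\emph{Tower classes in $-Y$.} The curve of $-K^{g,m}$ is the reflection of this curve in the horizontal axis. As before, the reflected crossings $\bar x_1,\dots,\bar x_m$ span the lowest even degree of $\HF(-Y)$. By duality, that degree is $-d(Y)=d(-Y)$.

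By Lemma~\ref{lem:read}, we have $\bar x_1\in F(-\mathbf w)$. For $j>1$, we have $\bar x_j\in F(0,\dots,0,-1)$, with $m-j<m-1$ zeros. So $\bar x_j\in F(-\mathbf w)$ too, by Lemma~\ref{lem:lex}. The subspace $F(-\mathbf w)$ thus contains everything in degree $d(-Y)$, including the tower classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Suppose first that $\varepsilon=1$. Fix an odd number $g\ge n+2$. For $1\le m\le n+1$, let $\mathbf w^m$ consist of the first $n+2$ terms of the sequence for $K^{g,m}$. By Lemma~\ref{lem:lex}, the knots $\pm K^{g,m}$ admit $\pm\mathbf w^m$.

The first $n+1$ entries of these sequences form a unitriangular matrix. So there are integers $b_m$ such that $\sum b_m\mathbf w^m$ begins with $(\tau_0,\dots,\tau_{n-1},\tau_n-1)$. Put
\[
K=K^{1,n+1}\ \#\ b_1K^{g,1}\ \#\ \cdots\ \#\ b_{n+1}K^{g,n+1}.
\]
The knot $K^{1,n+1}$ admits $(0,\dots,0,1,-\infty)$, with $n$ zeros, and its inverse admits $(0,\dots,0,-1)$. By Proposition~\ref{prop:sum}, the knot $K$ admits $(\tau_0,\dots,\tau_n,-\infty)$, and $-K$ admits $(-\tau_0,\dots,-\tau_n)$. Lemma~\ref{lem:pin} shows that $K$ has the required sequence.

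It also shows that $-K$ has the sequence $(-\tau_0,\dots,-\tau_n;-1)$. Since the $\tau_i$ were arbitrary, this settles the case $\varepsilon=-1$.
\end{proof}

\section{Proofs of Corollaries \ref{cor:ex} and \ref{cor:braid}}\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
(1) Choose $0\le n\le p-1$ with $c\equiv-nq\pmod p$. For each $i\le n$, there is a unique integer $\tau_i$ with $c\in J_i$. Then $\tau_0=0$, and $c$ is the left endpoint of $J_n$. Hence $\pi_0\circ\dots\circ\pi_n(-\infty)=c$. Realize $(\tau_0,\dots,\tau_n;1)$ by Theorem~\ref{thm:real}, and apply Theorem~\ref{thm:main}.

(2) The knot is $K^{1,m}$. By Proposition~\ref{prop:blocks} and Lemma~\ref{lem:pin}, its sequence is $(0,\dots,0,1;1)$, with $m-1$ zeros. We must evaluate $\pi_0\circ\dots\circ\pi_{m-2}$ at
\[
z=\pi_{m-1}(-\infty)=p-(m-1)q,
\]
where $J_i=[-iq,\,-iq+p-1]$ for $i\le m-2$. If $m>p$, the additional retractions do not change the value, by part (2) of Theorem~\ref{thm:main}.

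If $q>0$, then $z$ is at most the right endpoint of $J_{m-2}$, and the intervals move to the right as $i$ decreases. The result is $\max\{0,z\}$. If $q<0$, then $z$ lies to the right of all the intervals, and they move to the left as $i$ decreases. The result is $p-1$. Finally, $\tau(T_{p,q})$ equals $\frac{(p-1)(q-1)}2$ for $q>0$ and $\frac{(p-1)(q+1)}2$ for $q<0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:braid}]
We use the squeezing argument of \cite{VC,Eld}. Let $q$ be large and prime to $p$. Inserting positive generators turns the $(p,-q)$ torus braid into the given braid, and the given braid into the $(p,q)$ torus braid. This gives cobordisms in $Y\times[0,1]$ from $K_{p,-q}$ to $P(K)$ and from $P(K)$ to $K_{p,q}$. Their genera are $\frac{(p-1)q+e}2$ and $\frac{(p-1)q-e}2$. The genus of such a cobordism bounds the change in $\tau_\alpha$ \cite[Theorem 1]{HR}, so
\[
\tau_\alpha(K_{p,q})-\tfrac{(p-1)q-e}2\ \le\ \tau_\alpha(P(K))\ \le\ \tau_\alpha(K_{p,-q})+\tfrac{(p-1)q+e}2 .
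\]
In Theorem~\ref{thm:main}, the value of $\pi_0$ always lies in $J_0$. This gives the two stated inequalities. If $n=0$, then both cables attain the left endpoint of $J_0$ when $\varepsilon=1$, and both attain the right endpoint when $\varepsilon=-1$. In either case, the two outer terms of the display agree with the stated value.
\end{proof}

\begin{thebibliography}{HRW2}

\bibitem[CZZ]{CZZ} D. Chen, I. Zemke and H. Zhou, \emph{Applications of the L-space satellite formula}, arXiv:2509.20288.

\bibitem[CH]{CH} W. Chen and J. Hanselman, \emph{Satellite knots and immersed Heegaard Floer homology}, arXiv:2309.12297.

\bibitem[DHST]{DHST} I. Dai, J. Hom, M. Stoffregen and L. Truong, \emph{Homology concordance and knot Floer homology}, arXiv:2110.14803.

\bibitem[dSRS]{dSRS} V. de Silva, J. Robbin and D. Salamon, \emph{Combinatorial Floer homology}, Mem. Amer. Math. Soc. \textbf{230} (2014).

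\bibitem[Eld]{Eld} A. Eldridge, \emph{The Ozsv\'ath--Szab\'o tau-invariant of braided satellites}, arXiv:2606.10351.

\bibitem[GP]{GP} I. M. Gelfand and V. A. Ponomarev, \emph{Indecomposable representations of the Lorentz group}, Russian Math. Surveys \textbf{23} (1968).

\bibitem[HRW1]{HRW1} J. Hanselman, J. Rasmussen and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, arXiv:1604.03466.

\bibitem[HRW2]{HRW2} J. Hanselman, J. Rasmussen and L. Watson, \emph{Heegaard Floer homology for manifolds with torus boundary: properties and examples}, arXiv:1810.10355.

\bibitem[HW]{HW} J. Hanselman and L. Watson, \emph{Cabling in terms of immersed curves}, arXiv:1908.04397.

\bibitem[Hed1]{Hed1} M. Hedden, \emph{An Ozsv\'ath--Szab\'o Floer homology invariant of knots in a contact manifold}, Adv. Math. \textbf{219} (2008).

\bibitem[Hed2]{Hed2} M. Hedden, \emph{On knot Floer homology and cabling II}, arXiv:0806.2172.

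\bibitem[HL]{HL} M. Hedden and A. S. Levine, \emph{A surgery formula for knot Floer homology}, arXiv:1901.02488.

\bibitem[HR]{HR} M. Hedden and K. Raoux, \emph{Knot Floer homology and relative adjunction inequalities}, arXiv:2009.05462.

\bibitem[Hom]{Hom} J. Hom, \emph{Bordered Heegaard Floer homology and the tau-invariant of cable knots}, arXiv:1202.1463.

\bibitem[HLL]{HLL} J. Hom, A. S. Levine and T. Lidman, \emph{Knot concordance in homology cobordisms}, arXiv:1801.07770.

\bibitem[JTZ]{JTZ} A. Juh\'asz, D. Thurston and I. Zemke, \emph{Naturality and mapping class groups in Heegaard Floer homology}, arXiv:1210.4996.

\bibitem[LOT1]{LOT} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018).

\bibitem[LOT2]{LOT2} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{Bordered Floer homology and the spectral sequence of a branched double cover II: the spectral sequences agree}, arXiv:1404.2894.

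\bibitem[OS1]{OSplumb} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Floer homology of plumbed three-manifolds}, Geom. Topol. \textbf{7} (2003).

\bibitem[OS2]{OSknots} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004).

\bibitem[OS3]{OSrat} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011).

\bibitem[Pet]{Pet} I. Petkova, \emph{Cables of thin knots and bordered Heegaard Floer homology}, Quantum Topol. \textbf{4} (2013).

\bibitem[VC]{VC} C. Van Cott, \emph{Ozsv\'ath--Szab\'o and Rasmussen invariants of cable knots}, arXiv:0803.0500.

\bibitem[Zem]{Zem} I. Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\end{thebibliography}

\end{document}
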